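\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[The Dirichlet problem under unbounded curvature]{On the Dirichlet boundary value problem on Cartan--Hadamard manifolds of unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the asymptotic boundary of a domain must be to exclude nonzero bounded solutions of semilinear Dirichlet problems on Cartan--Hadamard manifolds with $K\le-1$. The lower curvature bound is replaced by a bound on the volume of unit balls, and the answer is a Hausdorff gauge. In dimension $n\ge3$ this gauge is optimal for every spectral parameter and every admissible growth rate. In particular, the criterion of Cavalcante, Espinar and Mar\'in survives when unit balls have bounded volume, but fails under every unbounded lower curvature bound. The same barriers solve the Dirichlet problem at infinity when $\int^\infty e^{-t}\log\log\Vol B(t)\,dt<\infty$.
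\end{abstract}

\maketitle

\section{Introduction}

On a negatively curved Cartan--Hadamard manifold $M^n$, bounded solutions of elliptic equations are closely tied to the ideal boundary $\partial_\infty M$. The model result is due to Anderson \cite{And} and Sullivan \cite{Sul}: if the sectional curvature $K$ lies between two negative constants, the Dirichlet problem at infinity for harmonic functions is solvable. Anderson's proof constructs the convex sets required by a criterion of Choi \cite{Choi}.

Much work has gone into weakening the lower curvature bound. Normalize $K\le-1$, fix $o\in M$ and put $\rho=d(o,\cdot)$. Ancona \cite{Anc87} replaced the lower bound by bounded geometry. Borb\'ely \cite{Bor92}, Hsu \cite{Hsu} and Ripoll--Telichevesky \cite{RT} allowed exponential growth, up to $K\ge-e^{2\rho}\rho^{-2-\eps}$. Casteras, Holopainen and Ripoll \cite{CHR} reached a doubly exponential lower bound, under the much stronger upper bound $K\le-ce^{2\rho}$. For $n\ge3$ some hypothesis is needed, by examples of Ancona \cite{Anc94} and Borb\'ely \cite{Bor98}.

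This paper concerns a domain $\Omega\subset M$ and the problem
\begin{equation}\label{eq:D}
\Delta u+f(u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $f$ is continuous and
\begin{equation}\label{eq:f}
tf(t)\le\lambda t^2\quad(t\in\RR),\qquad 0\le\lambda\le\tfrac{(n-1)^2}4 .
\end{equation}
Throughout,
\[
s=s_\lambda=\tfrac{n-1}2+\sqrt{\tfrac{(n-1)^2}4-\lambda}.
\]
For the linear equation in $\HH^n$, Bonorino and Klaser \cite{BK} showed that there is no nonzero bounded solution if the asymptotic boundary satisfies $\mathcal H^{(n-1)/2}(\partial_\infty\Omega)=0$. Cavalcante, Espinar and Mar\'in \cite[Theorem 1.1]{CEM} proved the same for \eqref{eq:D} on every pinched manifold, under the condition $\mathcal H^{s}(\partial_\infty\Omega)=0$. They observed that surfaces need no lower curvature bound. They left open whether their theorem extends to the setting of \cite{RT} when $n\ge3$, and noted that $s$ was known to be optimal at the endpoint $\lambda=(n-1)^2/4$, while the examples of \cite{BK} do not cover smaller $\lambda$.

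We settle both points. The exponent $s$ is optimal for every $\lambda$. The theorem does not extend to the setting of \cite{RT}, and the correct exponent there is $s/2$. These are special cases of a sharp result for a whole scale of growth conditions.

\subsection{Main results}

Hausdorff measures on $\partial_\infty M$ refer to the visual metric $d_o(\xi,\eta)=e^{-(\xi|\eta)_o}$. The case $K\le-\kappa<0$ follows by scaling. Call a nondecreasing function $b:[0,\infty)\to[1,\infty)$ \emph{admissible} if $e^{-at}b(t)$ is nonincreasing for some $a<2$. To it we attach the gauge
\[
\psi_b(\eps)=\Bigl(\eps\sqrt{b(\log(1/\eps))}\Bigr)^{s}.
\]

\begin{theorem}\label{thm:main}
Let $M^n$, $n\ge2$, be a Cartan--Hadamard manifold with $K\le-1$. Suppose that, for an admissible $b$ and a constant $C_0$,
\begin{equation}\label{eq:V}
\log\Vol B_q(1)\le C_0\,b(\rho(q))\qquad\text{for all }q\in M .
\end{equation}
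If $\mathcal H^{\psi_b}(\partial_\infty\Omega)=0$ and $f$ satisfies \eqref{eq:f}, then every bounded classical or viscosity solution $u\in C^0(\overline\Omega)$ of \eqref{eq:D} vanishes identically.
\end{theorem}

Condition \eqref{eq:V} holds if $\log\Vol B_o(t)\le Cb(t)$. By Bishop's inequality it also holds if $\operatorname{Ric}\ge-Cb(\rho)^2$. Taking $b=1$ and $b=e^{at}$ gives the following, whose first item contains \cite[Theorem 1.1]{CEM}.

\begin{corollary}
If $K\le-1$, the conclusion of Theorem \ref{thm:main} holds in each of these cases:
\begin{itemize}
\item[(i)] $\sup_q\Vol B_q(1)<\infty$ and $\mathcal H^{s}(\partial_\infty\Omega)=0$;
\item[(ii)] $\log\Vol B_o(t)\le Ce^{at}$ with $0<a<2$, and $\mathcal H^{(1-a/2)s}(\partial_\infty\Omega)=0$;
\item[(iii)] $\log\log\Vol B_o(t)=o(t)$ and $\dim_H\partial_\infty\Omega<s$.
\end{itemize}
\end{corollary}

The gauge cannot be improved, even if \eqref{eq:V} is strengthened to a bound on sectional curvature.

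\begin{theorem}\label{thm:sharp}
Let $n\ge3$, $0\le\lambda\le(n-1)^2/4$, and let $b$ be admissible. Let $\tilde\psi$ be any gauge with $\tilde\psi(\eps)/\psi_b(\eps)\to0$ as $\eps\to0$. There are a Cartan--Hadamard manifold $M^n$ with
\[
-b(\rho)^2\le K\le-1,
\]
a domain $\Omega$ with $\mathcal H^{\tilde\psi}(\partial_\infty\Omega)=0$ and a smooth $f$ satisfying \eqref{eq:f}, such that \eqref{eq:D} has a bounded positive classical solution.
\end{theorem}

Every unbounded nondecreasing $b_0\ge1$ has the unbounded admissible minorant $b(t)=\inf_{t'\le t}b_0(t')e^{t-t'}$, and then $\eps^s=o(\psi_b(\eps))$. So the criterion $\mathcal H^s(\partial_\infty\Omega)=0$ is valid on all manifolds with $-b_0(\rho)^2\le K\le-1$ if and only if $b_0$ is bounded. For $b=e^{at}$ the critical dimension is exactly $(1-a/2)s$. Letting $a\uparrow1$ gives the value $s/2$ for the class of \cite{RT}. For $a>2$ a single ideal point can carry a solution (Remark \ref{rem:point}). The range of $\lambda$ cannot be enlarged either, since every larger number is the first eigenvalue of a ball in $\HH^n$.

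Our barriers also improve the solvability results recalled above.

\begin{theorem}\label{thm:infty}
Let $M^n$ be a Cartan--Hadamard manifold with $K\le-1$ and
\[
\int^\infty e^{-t}\log\log\Vol B_o(t)\,dt<\infty .
\]
Then every continuous function on $\partial_\infty M$ has a continuous extension to $M\cup\partial_\infty M$ that is harmonic in $M$. This applies if $\operatorname{Ric}\ge-\exp(e^{\rho}\rho^{-1-\eps})$ outside a compact set.
\end{theorem}

We do not claim that this integral condition is optimal. The optimality in Theorem \ref{thm:sharp} refers to the class of manifolds and nonlinearities, and a particular manifold may allow a better criterion.

The gauge arises as follows. A visual ball of radius $\eps$ lies in a cone whose vertex is at distance $T\approx\log(1/\eps)$ from $o$. We show that the convex hull of this cone extends at most $\frac12\log b(T)+C$ back towards $o$. A supersolution decaying like $e^{-sd}$ away from the hull therefore has size at most $C\psi_b(\eps)$ at $o$. The proof then ends with the covering argument of \cite{BK,CEM}. The hull estimate proceeds sphere by sphere, as in Anderson's construction (see also \cite{Bow}). The new point is that the cutting sets are sublevel sets of a log-sum-exp smoothing of a minimum of distance functions. Their convexity depends only on the number of terms and on $K\le-1$. For the examples we use the idea, due to Ancona \cite{Anc94} and Borb\'ely \cite{Bor98}, of creating a strong drift by warping a transversal direction.

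Section \ref{sec:prel} fixes conventions. Sections \ref{sec:super} and \ref{sec:convex} construct the supersolutions and the convex barriers, and Section \ref{sec:non} proves Theorems \ref{thm:main} and \ref{thm:infty}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, with one construction deferred to Appendix \ref{app}.

\section{Preliminary Results}\label{sec:prel}

From now on $M$ is a Cartan--Hadamard manifold with $K\le-1$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Asymptotic geometry}

Our reference is \cite{BH}. We write $B_q(t)$ and $S_q(t)$ for balls and spheres, and $(x|y)_q=\frac12(d(q,x)+d(q,y)-d(x,y))$. The function $d_q=e^{-(\cdot|\cdot)_q}$ is a metric on $\partial_\infty M$ \cite{Bou}, and $d_q\le e^{d(o,q)}d_o$. Hinge comparison gives
\[
\cosh d(x,y)\ge2\sinh d(q,x)\sinh d(q,y)\sin^2\tfrac12\angle_q(x,y).
\]
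Hence
\begin{equation}\label{eq:angle}
\angle_q(x,y)\le6e^{-(x|y)_q}\qquad\text{if }d(q,x),d(q,y)\ge1,
\end{equation}
and this extends to ideal points. If $Z$ is closed and convex and $p$ is its nearest point to $o$, hinge comparison also gives
\begin{equation}\label{eq:proj}
d(o,z)\ge d(o,p)+d(p,z)-\log4\qquad(z\in Z).
\end{equation}
By G\"unther's inequality, balls have at least the Euclidean volume.

A \emph{gauge} is a positive nondecreasing function $\psi$ with $\psi(0^+)=0$. We have $\mathcal H^\psi(X)=0$ when $X$ has countable covers by sets of diameters at most $\eps_i$ with $\sum\psi(\eps_i)$ arbitrarily small.

\subsection{Viscosity subsolutions}

A \emph{subsolution} is a continuous $w$ such that $\Delta\phi(x)+\lambda w(x)\ge0$ whenever $\phi\in C^2$ touches $w$ from above at $x$. The following facts are immediate from the definition. Nonnegative subharmonic functions are subsolutions. A nonnegative continuous function that is a subsolution where it is positive is a subsolution. Finally, let $w$ and $w'$ be subsolutions in $U$ and $U'\subset U$, with $w'$ continuous up to $U\cap\partial U'$ and $w'\le w$ there. Then the function equal to $\max(w,w')$ in $U'$ and to $w$ elsewhere is a subsolution. We call this \emph{pasting} $w'$ into $w$.

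\begin{lemma}\label{lem:solve}
Let $w:M\to[0,1]$ be a nonzero subsolution. There are a domain $\Omega$ with $\partial_\infty\Omega\subset\partial_\infty\supp w$ and a smooth $f$ satisfying \eqref{eq:f} for which \eqref{eq:D} has a bounded positive classical solution.
\end{lemma}

\begin{proof}
Let $f(t)=\lambda t\chi(t)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and $\chi(2)=0$. Choose a smooth open set $\Omega'\supset\supp w$ within distance $1$ of $\supp w$. Exhaust it by bounded smooth open sets $\Omega_j$ that agree with $\Omega'$ in $B_o(j)$. Monotone iteration between $w$ and the constant $2$ gives solutions of $\Delta u_j+f(u_j)=0$ in $\Omega_j$ with boundary values $w$ and $w\le u_j\le2$. By Schauder estimates a subsequence converges to a solution $u\ge w$ vanishing on $\partial\Omega'$. Take for $\Omega$ a component of $\Omega'$ meeting $\{w>0\}$. There $u>0$ by the strong maximum principle.
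\end{proof}

\section{Construction of super-solutions}\label{sec:super}

The next lemma is a version of \cite[Section 3]{CEM} for arbitrary convex sets; see also \cite[Lemma 2.12]{BP}. Using support functions avoids any regularity theory. Put $d_Z=d(\cdot,Z)$ and
\[
h(t)=e^{-st}-e^{-(s+1)t},\qquad t_0=\log(2n^2),\qquad v_Z=\frac{h(\max(d_Z,t_0))}{h(t_0)} .
\]

\begin{lemma}\label{lem:barrier}
Let $Z\ne\emptyset$ be closed and convex. Then $0<v_Z\le\min(1,Ce^{-sd_Z})$. If $d_Z(x)>t_0$, some smooth $\tilde v$ touches $v_Z$ from above at $x$ and satisfies $\Delta\tilde v+\lambda\tilde v\le0$ at $x$.
\end{lemma}

\begin{proof}
We have $s(n-1-s)=\lambda$ and $n-1\le2s\le2(n-1)$. For $t\ge t_0$ it follows that $h'<0$ and
\[
h''+(n-1)\tanh t\,h'+\lambda h\le-e^{-(s+1)t}+2(n-1)s\,e^{-(s+2)t}\le0 .
\]
Let $y\in Z$ be nearest to $x$, let $r=d(y,\cdot)$ and $\vartheta=\angle_y(\cdot,x)$, and define $\phi$ near $x$ by $\sinh\phi=\sinh r\cos\vartheta$. Every segment from $y$ into $Z$ makes an angle at least $\pi/2$ with $[y,x]$. So hinge comparison gives $\phi\le d_Z$, with equality at $x$.

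The radial projection to the unit sphere of $T_yM$ has rank $n-1$ and norm at most $1/\sinh r$. Therefore, at $x$, we have $|\nabla\phi|=1$ and
\[
\Delta\phi=\Delta r+\tanh r\,\Delta\cos\vartheta\ge(n-1)\Bigl(\coth r-\frac{\tanh r}{\sinh^2r}\Bigr)=(n-1)\tanh r .
\]
Take $\tilde v=h(\phi)/h(t_0)$.
\end{proof}

Consequently, if $w\le1$ is a subsolution, then $(w-v_Z)_+$ is a subsolution vanishing on $\{d_Z\le t_0\}$. We also need a strict supersolution. Since $\Delta\cosh\rho\ge n\cosh\rho$, the function $\varphi=(\cosh\rho)^{-(n-1)/2}$ satisfies
\begin{equation}\label{eq:strict}
\Delta\varphi+\lambda\varphi\le-\frac{n^2-1}{4\cosh^2\rho}\,\varphi<0 .
\end{equation}

\section{Convex barriers under a volume bound}\label{sec:convex}

\begin{lemma}\label{lem:soft}
Let $y_0,\dots,y_N\in\overline B_q(l)$, $c_0,\dots,c_N\in\RR$, $m\ge1$, and
\[
F=-\frac1m\log\sum_{i=0}^Ne^{-m(d(\cdot,y_i)+c_i)} .
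\]
Every sublevel set $\{F\le c\}$ that contains $\overline B_q(l+\frac12\log m+3)$ is convex.
\end{lemma}

\begin{proof}
Otherwise the restriction of $F$ to some unit speed segment has an interior maximum at a point $x$ outside that ball. Write $d_i=d(\cdot,y_i)$. Since $(y_i|q)_x\ge d(q,x)-l$, \eqref{eq:angle} gives $|\nabla d_i-\nabla d_j|\le\delta:=12e^{-3}m^{-1/2}$ at $x$.

Let $\omega_i$ be the terms of the sum at $x$, normalized to add up to $1$. Along the segment, $0=F'=\sum\omega_id_i'$, so $|d_i'|\le\delta$ for every $i$. Hessian comparison gives $d_i''\ge1-(d_i')^2$. Thus
\[
F''=\sum\omega_id_i''-m\sum\omega_i(d_i')^2\ge1-(m+1)\delta^2>0,
\]
which is impossible at a maximum.
\end{proof}

Given $q\in M$ and a unit vector $\nu$ at $q$, let $\Gamma(\alpha)$ be the union of the rays from $q$ making an angle at most $\alpha$ with $\nu$.

\begin{theorem}\label{thm:hull}
Let $m:\mathbb N\to[1,\infty)$ be nondecreasing, and suppose that every $1$-separated subset of $S_q(l)$ has at most $e^{m(l)}-1$ points. For every integer $l_0\ge1$, the closed convex hull of $\Gamma(\alpha)$ is contained in $\overline B_q(R)\cup\Gamma(\alpha+\gamma)$, where
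\[
R=l_0+\tfrac12\log m(l_0)+7,\qquad
\gamma=27\sum_{l\ge l_0}e^{-l}\Bigl(2+\tfrac12\log\frac{m(l+1)}{m(l)}\Bigr).
\]
\end{theorem}

\begin{proof}
Put $J(l)=l+\frac12\log m(l)+6$ and $j_0=\lceil J(l_0)\rceil\le R$. For an integer $j>j_0$, let $l_j\ge l_0$ be the largest integer with $J(l_j)\le j$. A given $l$ equals $l_j$ for at most $J(l+1)-J(l)+1$ values of $j$. Hence
\[
\alpha_j:=\alpha+27\sum_{i>j}e^{-l_i}\le\alpha+\gamma\qquad(j\ge j_0).
\]
It suffices to treat the closed convex hull $H$ of a truncated cone $\Gamma(\alpha)\cap\overline B_q(t)$, since these hulls increase with $t$. We show by downward induction that
\begin{equation}\label{eq:ind}
H\cap S_q(j)\subset\Gamma(\alpha_j)\qquad(j\ge j_0).
\end{equation}
As $H$ is star-shaped about $q$, the case $j=j_0$ proves the theorem.

For $j>t$ the intersection is empty. Assume \eqref{eq:ind} for some $j>j_0$, and put $l=l_j$, $m=m(l)$. Let $y_1,\dots,y_N$ be a maximal $1$-separated subset of $S_q(l)\cap\Gamma(\alpha_j)$. Form $F$ as in Lemma \ref{lem:soft}, with $y_0=q$, $c_0=4$ and $c_i=l$ for $i\ge1$. Since $N+1\le e^m$,
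\[
F\le\min_i\bigl(d(\cdot,y_i)+c_i\bigr)\le F+1 .
\]
The set $Y=\{F\le j+1\}$ contains $\overline B_q(j-3)$, so it is convex by Lemma \ref{lem:soft}. It also contains $\Gamma(\alpha_j)\cap\overline B_q(j)$. Indeed, a point $x$ of this cone with $l\le d(q,x)\le j$ is within distance $j-l+1$ of some $y_i$ with $i\ge1$.

We claim that $H\cap\overline B_q(j)\subset Y$. Consider the closed set
\[
H'=(H\setminus B_q(j))\cup(H\cap Y),
\]
which contains the truncated cone. By \eqref{eq:ind}, $H'\cap\overline B_q(j)\subset Y$. A segment joining two points of $H'$ lies in $H$ and meets $\overline B_q(j)$ in a subsegment, if at all. Each end of this subsegment lies in $H\cap S_q(j)$ or is one of the two given points, so it lies in $Y$. Hence the subsegment lies in $Y$. Thus $H'$ is convex, so $H'=H$, which proves the claim.

Now let $x\in H\cap S_q(j-1)$. Then $d(x,y_i)+c_i\le j+2$ for some $i$, and $i\ne0$ because $d(x,q)+4=j+3$. Therefore $(x|y_i)_q\ge l-\frac32$, and $\angle_q(x,y_i)\le27e^{-l}$ by \eqref{eq:angle}. This is \eqref{eq:ind} for $j-1$.
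\end{proof}

By G\"unther's inequality, the hypothesis holds for any nondecreasing $m$ with $m(l)\ge C_n+\log\Vol B_q(l+1)$.

\begin{corollary}[Barriers for small sets]\label{cor:barrier}
Assume \eqref{eq:V}. For every nonempty $X\subset\partial_\infty M$ of diameter at most $\eps\le e^{-2}$, there is a closed convex set $Z$ such that $Z\cup\partial_\infty Z$ is a neighborhood of $X$ in the cone topology and
\[
e^{-sd(o,Z)}\le C\psi_b(\eps).
\]
Here $C$ depends only on $n$ and $C_0$.
\end{corollary}

\begin{proof}
Let $T=\log(1/\eps)-2$. Let $q$ be the point at distance $T$ on the ray from $o$ to a point of $X$, and let $\nu$ be the direction of this ray at $q$. The $d_q$-diameter of $X$ is at most $e^{-2}$. By \eqref{eq:angle}, $X$ is seen from $q$ within the angle $6e^{-2}<\pi/3$ of $\nu$. Let $Z$ be the closed convex hull of $\Gamma(\pi/3)$.

A maximal $\frac12$-separated subset of $B_q(t)$ has at most $C\Vol B_q(t+\frac14)$ points, and the unit balls about them cover $B_q(t+\frac12)$. By \eqref{eq:V},
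\[
\Vol B_q(t+\tfrac12)\le Ce^{C_0b(T+t)}\Vol B_q(t+\tfrac14).
\]
Iterating gives $\log\Vol B_q(l+1)\le Cl\,b(T+l+1)\le Ce^{3l}b(T)$. So Theorem \ref{thm:hull} applies with $m(l)=Ce^{3l}b(T)$. For $l_0=6$ we get $\gamma<\pi/6$ and $R=\frac12\log b(T)+C$. Points of $\Gamma(\pi/2)$ have distance at least $T$ from $o$. Hence $d(o,Z)\ge T-\frac12\log b(T)-C$.
\end{proof}

\section{Non-existence results via convex barriers}\label{sec:non}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $u\not\equiv0$. Replacing $(u,f)$ by $(-u,-f(-\,\cdot))$ if necessary, we may assume that $u(x_0)>0$ for some $x_0$. By \eqref{eq:f}, $u$ is a subsolution where it is positive.

Let $\delta>0$. The set $\partial_\infty\Omega$ is compact and $\mathcal H^{\psi_b}$-null. So Corollary \ref{cor:barrier} gives finitely many closed convex sets $Z_i$ such that $\Omega\setminus\bigcup Z_i$ is bounded and $\sum e^{-sd(o,Z_i)}<\delta$. Put
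\[
v=(\sup u)\sum_iv_{Z_i}.
\]
Then $v(x_0)\le C(\sup u)e^{s\rho(x_0)}\delta<u(x_0)$ if $\delta$ is small.

We have $u\le v$ on $\partial\Omega$ and wherever some $d_{Z_i}\le t_0$. In particular $\{u>v\}$ is bounded. So $(u-v)/\varphi$ attains a positive maximum $\tau$ at a point $x\in\Omega$, where $u>0$ and all $d_{Z_i}>t_0$. Lemma \ref{lem:barrier} gives a smooth $\tilde v$ touching $v$ from above at $x$, with $\Delta\tilde v+\lambda\tilde v\le0$ at $x$. Then $\tilde v+\tau\varphi$ touches $u$ from above at $x$, and therefore
\[
0\le(\Delta+\lambda)(\tilde v+\tau\varphi)(x)\le\tau(\Delta+\lambda)\varphi(x).
\]
This contradicts \eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infty}]
Take $\lambda=0$. Extend the boundary data to a continuous function $\phi$ on $M\cup\partial_\infty M$, and let $u_j$ be harmonic in $B_o(j)$ with boundary values $\phi$. A subsequence converges to a harmonic function $u$.

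Fix $\xi\in\partial_\infty M$ and $\eps>0$. Choose $\alpha>0$ such that $|\phi-\phi(\xi)|\le\eps$ at all distant points $x$ with $\angle_o(x,\xi)\le2\alpha$. Apply Theorem \ref{thm:hull} with $q=o$, with $\nu$ opposite to the direction of $\xi$, and with $m(l)=C+\log\Vol B_o(l+1)$. The integral condition says that the series defining $\gamma$ converges, so $\gamma\le\alpha$ for large $l_0$. Thus the hull $Z$ of $\Gamma(\pi-2\alpha)$ lies in $\overline B_o(R)\cup\Gamma(\pi-\alpha)$ for some $R$. By \eqref{eq:angle}, $d_Z(x)\to\infty$ as $x\to\xi$.

The function $1-v_Z$ is subharmonic by Lemma \ref{lem:barrier}. The maximum principle gives $|u_j-\phi(\xi)|\le\eps+2\sup|\phi|\,v_Z$ for large $j$. Hence $\limsup_{x\to\xi}|u(x)-\phi(\xi)|\le\eps$. The last assertion of the theorem follows from Bishop's inequality.
\end{proof}

\section{Existence results and optimality of the gauge}\label{sec:sharp}

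We start from $\HH^n$ and change the metric inside many small half-spaces. In each of them a strong drift carries the subsolution into a much smaller region, where the curvature is $-1$ again. The process is then repeated.

\subsection{The hyperbolic space}

We use the Poincar\'e ball with center $o=0$, and write $y=1-|x|$. For a measure $\mu$ on the unit sphere, the function
\[
\cK\mu(x)=\int\Bigl(\frac{1-|x|^2}{|x-\xi|^2}\Bigr)^sd\mu(\xi)
\]
solves $\Delta u+\lambda u=0$. Suppose that Euclidean balls of radius $r\ge\alpha$ have $\mu$-mass at most $r^s$, and that $x$ is at Euclidean distance at least $\alpha/2$ from $\supp\mu$. Summing over dyadic annuli gives
\begin{equation}\label{eq:E1}
\cK\mu(x)\le C\min\bigl(1,(y/\alpha)^s\bigr).
\end{equation}

For $\alpha\le1$, let $P(\xi,\alpha)$ be the closed half-space over the cap with center $\xi$ and angular radius $\alpha$. Then $e^{-d(o,P(\xi,\alpha))}=\tan(\alpha/2)$, and $|x-\xi|\ge\alpha/2$ outside its interior. A point of $\partial P(\xi,\alpha)$ is within distance $\log(\alpha/y)+C$ of the point nearest to $o$.

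Let $\sigma_0$ be the normalized area measure. Let $\sigma_{\xi,\alpha}$ be $\alpha^{s-n+1}$ times its restriction to the cap of radius $2\alpha$ about $\xi$. Since $2s\ge n-1$, we have $\int_y^\alpha r^{n-2-2s}dr\ge\alpha^{n-1-2s}\log(\alpha/y)$ for $y\le\alpha$. This gives
\begin{equation}\label{eq:E2}
\cK\sigma_0\ge cy^s\log\frac1y,\qquad
\cK\sigma_{\xi,\alpha}\ge c\Bigl(\frac y\alpha\Bigr)^s\log\frac\alpha y\quad\text{on }P(\xi,\alpha).
\end{equation}

In $\HH^n$ the condition of Theorem \ref{thm:main} turns out to be necessary as well as sufficient.

\begin{proposition}\label{prop:hyp}
If $X\subset\partial_\infty\HH^n$ is compact and $\mathcal H^s(X)>0$, then \eqref{eq:D} with $f(t)=\lambda t$ has a bounded positive solution on some domain with $\partial_\infty\Omega\subset X$.
\end{proposition}

\begin{proof}
By Frostman's lemma \cite[Theorem 8.8]{Mat}, $X$ carries a measure $\mu\ne0$ giving mass at most $r^s$ to every ball of radius $r$. By \eqref{eq:E1} with $\alpha=y$, $\cK\mu$ is bounded. Near ideal points outside $X$ it is $O(y^s)$. So, by \eqref{eq:E2}, $u=\cK\mu-\eps\cK\sigma_0$ is negative near such points, while $u(o)>0$ for small $\eps$. Let $\Omega$ be the component of $\{u>0\}$ containing $o$.
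\end{proof}

We now introduce the objects used in the iteration. Let $D\ge1$. A \emph{$D$-family} in a pointed manifold $(M,o)$ is a finite family $\cP$ of closed sets such that:
\begin{itemize}
\item the open $1/D$-neighborhoods of its members are pairwise disjoint;
\item each $P\in\cP$, together with this neighborhood, is isometric to a half-space of $\HH^n$ together with its $1/D$-neighborhood;
\item $\sum_{P\in\cP}e^{-sd(o,P)}\le D$.
\end{itemize}
Let $p_P$ be the point of $P$ nearest to $o$, and put $\partial_DP=\partial P\cap\overline B_{p_P}(D)$. A compactly supported continuous function
\[
w:M\setminus\textstyle\bigcup_P\operatorname{int}P\to[0,1]
\]
is \emph{adapted} to $\cP$ if it is a subsolution in the interior of its domain and vanishes on each $\partial P\setminus\partial_DP$. We say that there are \emph{arbitrarily far} $D$-families if $\min_Pd(o,P)$ can be made as large as we wish with $D$ fixed. These properties persist when $D$ is increased. Since nearest point projections are $1$-Lipschitz, they also persist under a change of base point, with a larger $D$.

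\begin{lemma}\label{lem:H}
For all $\rho_1\ge1$ and $\eta>0$ there is $D$ such that $(\HH^n,o)$ contains arbitrarily far $D$-families with an adapted function $v\ge1-\eta$ on $\overline B_o(\rho_1)$.
\end{lemma}

\begin{proof}
\emph{The case $\lambda=0$.} Here $s=n-1$ and $\cK$ is the Poisson integral. Fix a small $\delta>0$. By Vitali's theorem there are finitely many disjoint caps, with centers $\xi_i$ and arbitrarily small radii $\alpha_i$, whose complement has measure at most $\delta$. The half-spaces $P_i=P(\xi_i,(1-\delta)\alpha_i)$ are at mutual distances at least $2\delta$, and $\sum\alpha_i^s\le C$.

Let $X$ be the complement of the concentric caps of radii $(1-2\delta)\alpha_i$, and put $v=(1-2\cK(1_X\sigma_0))_+$. Since $\sigma_0(X)\le C\delta$, we have $v\ge1-\eta$ on $\overline B_o(\rho_1)$ for small $\delta$. The ideal boundary of $\HH^n\setminus\bigcup P_i$ lies in the interior of $X$, so $v$ has compact support on the closure of that set. Finally, $X$ contains the $\delta\alpha_i$-neighborhood of the ideal boundary of $\partial P_i$. Hence $v=0$ at the points of $\partial P_i$ with $y\le c\delta\alpha_i$. So $v$ is adapted, with $D$ depending only on $\delta$ and $n$.

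\emph{The case $\lambda>0$.} Now $s<n-1$. For small $\delta>0$, the function $\phi=1/\cosh(\delta(\rho-\rho_1)_+)$ is a subsolution, because $\Delta\phi\ge-(\delta^2+2(n-1)\delta)\phi$. Let $\rho_2>\rho_1$, to be fixed below, and let $y_2$ be the value of $y$ on $S_o(\rho_2)$. For small $\alpha$ define $\ell$ by
\[
\ell^{n-1}=y_2^{\,n-1-s}\alpha^s,
\]
so that $\alpha\ll\ell\ll y_2$ as $\alpha\to0$. Let $\{\xi_i\}$ be a maximal $\ell$-separated subset of the sphere, and let $P_i=P(\xi_i,\alpha)$. The mutual distances of the $P_i$ tend to infinity as $\alpha\to0$, and $\sum_i\alpha^s\le Cy_2^{\,s-n+1}$.

For $z\in S_o(\rho_2)$, let $\mu_z$ put the mass $\alpha^s$ at each $\xi_i$ with $|\xi_i-z|\le2y_2$. Its total mass is comparable to $y_2^s$. A ball of radius $r\in[\alpha,y_2]$ has mass at most $C\alpha^s(1+(r/\ell)^{n-1})\le Cr^s$. Multiplying $\mu_z$ by a constant and using \eqref{eq:E1}, we obtain
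\[
\cK\mu_z\le\min\bigl(1,(y/\alpha)^s\bigr)\ \text{ off }\textstyle\bigcup\operatorname{int}P_i,\qquad \cK\mu_z\ge2c_1\ \text{ on }B_z(1),
\]
where $c_1>0$ depends only on $n$ and $\lambda$. Fix $\rho_2$ so that $\phi\le c_1$ on $S_o(\rho_2)$.

The mass of $\sigma=\sigma_0+\sum_i\sigma_{\xi_i,\alpha}$ is bounded independently of $\alpha$. So some $\eps>0$, independent of $\alpha$, satisfies $\eps\cK\sigma\le c_1$ on $S_o(\rho_2)$. Let
\[
v'=\max_z(\cK\mu_z-\eps\cK\sigma)_+,
\]
where $z$ runs over a finite set whose unit balls cover $S_o(\rho_2)$. Then $v'\ge\phi$ on that sphere. By \eqref{eq:E2}, $v'$ has compact support off $\bigcup\operatorname{int}P_i$, and it vanishes at the points of $\partial P_i$ where $c\eps\log(\alpha/y)\ge1$. Pasting $\phi|_{B_o(\rho_2)}$ into $v'$ gives $v$.
\end{proof}

\subsection{A focusing half-space}

Let $n\ge3$ and $1\le a<2$. Given $\Lambda\ge4$ and $R\ge1$, put
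\[
L=e^R,\qquad t_*=\frac1{\Lambda L},\qquad\beta(t)=\Lambda L^2(t+1/L)^{a-1}\quad(0\le t\le1).
\]
Then $\beta\ge1/t_*$ and $0\le\beta'\le\beta^2$. Fix a smooth nondecreasing $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $t\le1$ let $\kappa_0=\tanh t+\chi(t/t_*)\beta(t)$, where the last term is $0$ for $t\le0$. Then $0\le\kappa_0'+\kappa_0^2-1\le C\beta^2$ on $[0,1]$.

Let $E$ be $\kappa_0'+\kappa_0^2-1$ times a cutoff that drops from $1$ to $0$ on a very short interval ending at $t=1$. Let $\kappa$ solve $\kappa'+\kappa^2=1+E$, with $\kappa=\tanh t$ for $t\le0$. If that interval is short enough, then
\begin{equation}\label{eq:kappa}
\supp E\subset[0,1],\quad0\le E\le C\beta^2,\quad\kappa\ge\tanh t,\quad\kappa\ge\beta/2\ \text{ on }[t_*,1].
\end{equation}
Put $k(t)=\exp\int_0^t\kappa$, so that $k''=(1+E)k$ and $k\ge\cosh t$.

Fix $x_0\in\HH^{n-2}$, where $\HH^1=\RR$, and let $r=d(x_0,x)$. Define $W=\HH^{n-2}\times\RR^2$, with coordinates $(x,t,\theta)$ and metric
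\[
g_{\HH^{n-2}}+\cosh^2r\,\bigl(dt^2+k(t)^2d\theta^2\bigr).
\]
For $k=\cosh t$ this is $\HH^n$, and $\{t\ge0\}$ is a half-space. In general $W$ is complete, and the curvature formula for warped products \cite{BO} gives
\begin{equation}\label{eq:curv}
-1-\frac{E(t)}{\cosh^2r}\le K\le-1 .
\end{equation}

Choose $x_*$ with $r(x_*)=R$, and let $p=(x_*,0,0)$ and $q=(x_0,0,0)$. Let $\delta\ge|t|$ be the distance from $(0,0)$ to $(t,\theta)$ in the metric $dt^2+k^2d\theta^2$. The map $z\mapsto(r,\delta)$ into the hyperbolic plane $dr^2+\cosh^2r\,d\delta^2$ is $1$-Lipschitz and preserves distances to $q$. Hence
\begin{equation}\label{eq:dist}
\begin{aligned}
\cosh d(q,z)&=\cosh r\cosh\delta,\\
\cosh d(p,z)&\ge\cosh(R-r)+\cosh R\cosh r\,(\cosh\delta-1).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:W}
Given $D\ge1$ and $\eta>0$, there are $\Lambda$ and $R_0$ with the following property. For every $R\ge R_0$ there is $D'$ such that $(W,p)$ contains arbitrarily far $D'$-families, whose $1/D'$-neighborhoods lie in $\{t>1\}$, with an adapted function $w$ such that
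\begin{itemize}
\item[(i)] $w\ge1-\eta$ on $\{t=0\}\cap\overline B_p(D)$;
\item[(ii)] $w$ is supported within distance $1/(2D)$ of $\{t\ge0\}$.
\end{itemize}
\end{proposition}

This is proved in Appendix \ref{app}. The point is that $\Lambda$ does not depend on $R$.

\subsection{Proof of Theorem \ref{thm:sharp}}

If $b$ is bounded, apply Proposition \ref{prop:hyp} to a compact set with $0<\mathcal H^s(X)<\infty$. So let $b$ be unbounded, and take $a\in[1,2)$ with $e^{-at}b(t)$ nonincreasing. Put $\eta_j=2^{-j}$.

\emph{The induction.} At stage $j$ we have a Cartan--Hadamard manifold $M_j$ with $-b(\rho)^2\le K\le-1$, and a number $D_j$ such that $M_j$ contains arbitrarily far $D_j$-families with adapted functions. We start with $M_1=\HH^n$, $D_1=1$, families consisting of one half-space, and the zero function.

Let $\Lambda,R_0$ be given by Proposition \ref{prop:W} for $D_j,\eta_j$. Choose one of the families, $\cP_j$, with adapted function $w_j$, at distance at least $j$ from $o$ and far enough for the requirements below. For $P\in\cP_j$ write $T=d(o,P)$, and choose $R\ge R_0$ with
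\begin{equation}\label{eq:R}
b(T+R)=C_*\Lambda e^{2R},
\end{equation}
where $C_*$ is a large absolute constant. This is possible for large $T$, because $b$ is continuous and unbounded and $e^{-2R}b(T+R)\to0$ as $R\to\infty$.

Identify $P$ with the hyperbolic half-space $\{t\ge0\}$ so that $p_P=p$, and replace its metric by that of $W$. Doing this for all $P\in\cP_j$ gives $M_{j+1}$. The new metric is smooth, is at least the old one, and has $K\le-1$. So $M_{j+1}$ is a Cartan--Hadamard manifold. Each $\partial P$ is totally geodesic in both metrics, so both of its sides are convex. In particular, distances in $U_j=M_j\setminus\bigcup_{\cP_j}P$ are unchanged, and distances in $P$ are those of $W$.

To check the lower curvature bound, consider a point of $P$ with $0\le t\le1$. Put $\tau=t+1/L$ and $m=\max(e^{-r},\tau)\le2$. By \eqref{eq:dist},
\[
\cosh d(p,\cdot)\ge\tfrac L{16}(e^{-r}+e^r\tau^2)\ge\tfrac L{16}m .
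\]
So $e^\rho\ge ce^{T+R}m$ by \eqref{eq:proj}. Admissibility and \eqref{eq:R} now give
\[
b(\rho)\ge c\,b(T+R)\,m^a\ge cC_*\Lambda L^2e^{-r}\tau^{a-1}=cC_*e^{-r}\beta(t).
\]
For large $C_*$, \eqref{eq:kappa} and \eqref{eq:curv} yield $K\ge-1-b(\rho)^2/4$. This is at least $-b(\rho)^2$ once $b(T)\ge2$.

Apply Proposition \ref{prop:W} in each $P$, add the resulting functions, whose supports are disjoint, and move the base point to $o$. We obtain $D_{j+1}$ and arbitrarily far $D_{j+1}$-families in $M_{j+1}$. Their adapted functions are supported in the $1/D_j$-neighborhood of $\bigcup_{\cP_j}P$ and satisfy
\begin{equation}\label{eq:link}
w_{j+1}\ge1-\eta_j\quad\text{on }\partial_{D_j}P,\qquad P\in\cP_j .
\end{equation}
This completes the inductive step.

\emph{The manifold and the subsolution.} The convex sets $U_j$ increase, and $U_j\supset B_o(j)$. Their union $M$ is therefore a Cartan--Hadamard manifold with $-b(\rho)^2\le K\le-1$.

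Let $c_j=\prod_{i\ge j}(1-\eta_i)$ and $u_1=0$. Define $u_{j+1}$ on $\overline U_{j+1}$ by pasting $u_j|_{U_j}$ into $c_{j+1}w_{j+1}$. This is allowed, since on $\partial U_j$ we have $u_j=c_jw_j\le c_{j+1}w_{j+1}$ by \eqref{eq:link}. The sequence is locally eventually constant, and its limit $u:M\to[0,1]$ is a nonzero subsolution.

For $P\in\cP_j$, let $Q_P$ be the part of $M$ beyond the hypersurface $\{t=1\}$ of $P$. The function $u_{j+1}$ has compact support, and all $w_i$ with $i\ge j+2$ are supported in the sets $Q_P$. Hence, for every $j$,
\begin{equation}\label{eq:cover}
\partial_\infty\supp u\subset\bigcup_{P\in\cP_j}\partial_\infty Q_P .
\end{equation}

\emph{The size of the cover.} On $\{t=1\}$ we have $\delta\ge1$, so \eqref{eq:dist} gives $\cosh d(p,z)\ge\frac13\cosh R\cosh d(q,z)$. With \eqref{eq:proj} this yields
\[
d(o,z)\ge T+R+d(q,z)-C .
\]
The same inequality holds for all $z\in Q_P$, because $[o,z]$ crosses $\{t=1\}$. Hence $(z|z')_o\ge T+R-C$ for $z,z'\in Q_P$. So $\partial_\infty Q_P$ has diameter at most $\eps_P=Ce^{-T-R}$. By \eqref{eq:R},
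\[
\sum_{P\in\cP_j}\psi_b(\eps_P)\le C\Lambda^{s/2}\sum_{P\in\cP_j}e^{-sd(o,P)}\le C\Lambda^{s/2}D_j .
\]
The right side was fixed before $\cP_j$ was chosen, and $\tilde\psi=o(\psi_b)$. So we may choose $\cP_j$ so far away that $\sum\tilde\psi(\eps_P)\le1/j$. Then \eqref{eq:cover} gives $\mathcal H^{\tilde\psi}(\partial_\infty\supp u)=0$, and Lemma \ref{lem:solve} finishes the proof.\qed

\begin{remark}[Growth beyond $a=2$]\label{rem:point}
Let $n\ge3$. Give $N=\RR^{n-1}$ a smooth metric $d\varrho^2+k(\varrho)^2d\omega^2$ with $k$ convex and $k=\exp(\varrho^{2+\eps})$ for large $\varrho$. Let $M=N\times(0,\infty)$ with metric $(g_N+dy^2)/y^2$, and let $o=(0,1)$. Since $\cosh\rho=(1+\varrho^2+y^2)/2y$, we have $-Ce^{(4+2\eps)\rho}\le K\le-1$.

For $\mu>0$, the positive radial solution of $\Delta_N\Psi=\mu\Psi$ is bounded, because $k^{2-n}\int_0^\varrho k^{n-2}$ is integrable at infinity; this is the classical test for stochastic incompleteness \cite{Gri}. Let $\zeta(y)=\sin^2(\pi y)$ on $[1,2]$ and $\zeta=0$ elsewhere. For large $\mu$,
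\[
\Delta(\Psi\zeta)=\Psi\bigl(\mu y^2\zeta+y^2\zeta''-(n-2)y\zeta'\bigr)\ge0 .
\]
The support of $\Psi\zeta$ lies in a horoball. By Lemma \ref{lem:solve}, a domain with a single ideal point carries a bounded positive harmonic function with zero boundary values. So Theorem \ref{thm:main} has no analogue for $b=e^{at}$ with $a>2$. We do not decide whether a single point can carry a solution when $a=2$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:W}}\label{app}

We obtain $1-5\eta$ in (i), for small $\eta$, which suffices. Constants $C$ depend only on $n$, $a$ and $D$.

\subsection*{Step 1: crossing the slab}
On functions independent of $\theta$,
\[
\Delta=\mathcal L+\frac{\partial_t^2+\kappa\partial_t}{\cosh^2r},\qquad
\mathcal L=\Delta_{\HH^{n-2}}+2\langle\nabla\log\cosh r,\nabla\,\cdot\,\rangle .
\]
Let $0\le\zeta\le1$ be a function of $d=d(x,x_*)$ that is smooth and positive for $d<D+1$, equals $1$ for $d\le D$, and equals $(D+1-d)_+^2$ for $d\ge D+\frac12$. The drift of $\mathcal L$ is bounded by $2$, so $\mathcal L\zeta\ge-C_1\zeta$ with $C_1\ge1$ independent of $R$. Put
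\[
\mu=C_1\cosh^2(R+D+1),\qquad t_-=\frac1{2D\cosh(R+D+1)} .
\]
Let $\Psi$ vanish for $t\le-t_-$ and solve $\Psi''+\kappa\Psi'=\mu\Psi$ for $t\ge-t_-$, with initial slope $1$. Then $\Psi$ is increasing for $t\ge-t_-$, and
\[
w_1=\zeta(x)\Psi(t)/\Psi(1+t_*)
\]
is subharmonic and satisfies (ii). We use it only on $\{t\le1+t_*\}$, where $w_1\le1$.

The function $g=\Psi'/\Psi>0$ satisfies $g'=\mu-\kappa g-g^2$. As $\kappa\ge-1$, we have $g'\le-g^2/2$ wherever $g\ge4\sqrt\mu$. Hence
\[
g\le\max(4\sqrt\mu,2/t_-)\le CL\qquad(t\ge0).
\]
On $[t_*,1]$, \eqref{eq:kappa} gives $g\le2(\mu-g')/\beta$. Integrating by parts and using that $\beta$ is nondecreasing, we get
\[
\log\frac{\Psi(1+t_*)}{\Psi(0)}\le2CLt_*+2\mu\int_0^1\frac{dt}\beta+\frac{2g(t_*)}{\beta(t_*)}\le\frac C\Lambda .
\]
Here the integral is at most $1/((2-a)\Lambda L^2)$. Fix $\Lambda$ so large that $w_1\ge1-\eta$ on $\{t=0\}\cap\overline B_p(D)$. This choice does not depend on $R$.

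\subsection*{Step 2: the end $\{t>1\}$}
There $k''=k$, and $\kappa(1)\ge2L^2$. So $k=A\sinh(t-t_1)$ for $t\ge1$, with $A>0$ and $0<1-t_1\le L^{-2}$. Since $k''\ge k$, we have $k\ge A\sinh(t-t_1)$ on $[t_1,1]$.

Write $\HH^n=\HH^{n-2}\times_{\cosh r}\HH^2$, with polar coordinates $(\tau,\vartheta)$ on $\HH^2$. Then
\[
\Phi:W\to\HH^n,\qquad\Phi(x,t,\theta)=\bigl(x,\ \tau=(t-t_1)_+,\ \vartheta=A\theta\bigr),
\]
is $1$-Lipschitz, and it restricts to a Riemannian covering of $\{\tau>1-t_1\}$ by $\{t>1\}$. The point $o'=\Phi(p)$ lies on the totally geodesic subspace $\Pi=\{\tau=0\}$.

In the Klein model centered at $o'$, the Euclidean distance to $\Pi$ is
\[
\sigma=\frac{\sinh d_\Pi}{\cosh d(o',\cdot)}=\frac{\cosh r\sinh\tau}{\cosh d(o',\cdot)}\le L\tanh\tau .
\]
The inequality holds because $\cosh r\cosh\tau=\cosh d(\Phi(q),\cdot)$ and $d(o',\Phi(q))=R$. The sets $Z_m=\{\sigma\le m/L\}$, $m=1,2,3$, are convex, and $\Phi(\{t\le1\})\subset Z_1$.

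Put $G=\log\bigl((1+\sqrt{1-\sigma^2})/\sigma\bigr)$. In the warped product coordinates centered at $o'$, this is a multiple of the Green function of the fiber $\HH^2$. So $G$ is harmonic off $\Pi$. Hence
\[
w_2=\bigl(1-G/G|_{\partial Z_3}\bigr)_+
\]
is subharmonic on $\HH^n$, is at most $1$, and vanishes on $Z_3$.

Let $Y=\{t=1+t_*,\ d(x,x_*)\le D+1\}$. On $\Phi(Y)$ we have $t_*\le\tau\le2/L$ and $|r-R|\le D+1$. Therefore $d(o',\cdot)\le C$ and $\sigma\ge1/(C\Lambda)$ there. Since $G|_{\partial Z_3}\to\infty$ as $R\to\infty$, we can choose $R_0$ so that $w_2\ge1-\eta$ on $\Phi(Y)$ for all $R\ge R_0$. From now on $R$ is fixed.

\subsection*{Step 3: the new half-spaces}
Choose $\rho_1$ so large that $B_{o'}(\rho_1)$ contains the bounded set $\Phi(\supp w_1\cap\{t\le1+t_*\})$, and that $v_{Z_2}\le\eta$ on $S_{o'}(\rho_1)\setminus Z_3$. Lemma \ref{lem:H} gives $D_1$ and arbitrarily far $D_1$-families $\{P_i\}$ in $(\HH^n,o')$, with adapted functions $v\ge1-\eta$ on $\overline B_{o'}(\rho_1)$.

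Let $w_3=(v-v_{Z_2})_+$. It vanishes near $Z_2$, so we may discard the $P_i$ contained in $Z_2$ and extend $w_3$ by zero over them. If the family is far enough, the unit neighborhoods of the remaining $P_i$ have Euclidean diameter less than $1/L$ and miss $B_{o'}(\rho_1)$. In particular they miss $Z_1$, so they lift isometrically to $\{t>1\}$.

On $S_{o'}(\rho_1)$ we have $(1-2\eta)w_2\le w_3$. Paste $(1-2\eta)w_2|_{B_{o'}(\rho_1)}$ into $w_3$, and call the result $w_4$. It vanishes on $Z_2$ and is at least $1-3\eta$ on $\Phi(Y)$. So $w_4\circ\Phi$ is a subsolution outside the lifted half-spaces, and it dominates $(1-3\eta)w_1$ on $\{t=1+t_*\}$. Paste $(1-3\eta)w_1|_{\{t<1+t_*\}}$ into it. The result $w_5$ takes values in $[0,1]$, satisfies (ii), and is at least $1-4\eta$ on $\{t=0\}\cap\overline B_p(D)$. On the boundaries of the lifts it equals $w_3\circ\Phi$.

\subsection*{Step 4: truncation in $\theta$}
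The sets $Z^\pm=\{\pm\theta\ge\Theta\}$ are convex, since their boundaries are fixed sets of reflections. As $\theta$ is $1$-Lipschitz, we can fix $\Theta$ with $v_{Z^+}+v_{Z^-}\le\eta$ on $\overline B_p(D)$. Put
\[
w=(w_5-v_{Z^+}-v_{Z^-})_+ .
\]
Keep only the lifts meeting $\{|\theta|\le\Theta\}$, and extend $w$ by zero over the others. Then $w$ has compact support and satisfies (i) and (ii).

It remains to find $D'$ independent of the family. Each $P_i$ is convex and misses $\Pi$, so $\theta$ varies by at most $\pi/A$ on each lift. Thus the number of retained lifts of $P_i$ is bounded in terms of $A\Theta$. The $1/D_1$-neighborhoods of all the lifts are pairwise disjoint.

The map $\Phi$ sends $\{t\ge t_1,\ \theta=\text{const}\}$ isometrically onto a half-hyperplane containing $o'$. So every point $z$ of a retained lift satisfies
\[
d(o',\Phi z)\le d(p,z)\le d(o',\Phi z)+C',
\]
with $C'$ independent of the family. The left inequality shows that the lifts are arbitrarily far from $p$, and it bounds $\sum e^{-sd(p,\cdot)}$ over the retained lifts. Both inequalities and \eqref{eq:proj} show that the point of a lift nearest to $p$ is within distance $C'+\log4$ of the lift of $p_{P_i}$. Hence the retained lifts form a $D'$-family to which $w$ is adapted, with $D'$ depending only on $D_1$, $A\Theta$ and $C'$.\qed

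\end{document}
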